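\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\sg}{\sigma}
\newcommand{\Sym}{\mathfrak{S}}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\minimaj}{minimaj}
\DeclareMathOperator{\stat}{stat}
\DeclareMathOperator{\tot}{sum}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}
\newcommand{\osp}[2]{\mathcal{OP}_{#1,#2}}
\newcommand{\D}[2]{D^{#1}_{\alpha,#2}(q)}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{cor}{Corollary}[subsection]

\title[A short proof of equidistribution]{A short proof of Wilson's Equidistribution Theorem for ordered multiset partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

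\begin{abstract}
Extending a theorem of MacMahon, Wilson showed that the statistics $\inv$, $\maj$, and $\dinv$ are equidistributed on the ordered partitions of a multiset into $k$ sets. We give a short, self-contained proof. By counting the ways to distribute the multiset among $m$ boxes that may stay empty, we show that all three distributions solve one triangular linear system. For the major index, a single change of variables takes the place of the insertion algorithm. The method also recovers the refinement by right-to-left minima and Rhoades's theorem that $\minimaj$ has the same distribution.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

\subsection{Statistics on words}
Fix a composition $\alpha = (\alpha_1, \ldots, \alpha_n)$ of $N \geq 1$, and let $\Sym_\alpha$ consist of the words $\sg = \sg_1 \ldots \sg_N$ in which each letter $a$ occurs $\alpha_a$ times. We write $[a,b]$ for an interval of integers, and $\chi(\cdot)$ for $1$ or $0$ according as a statement is true or false. For $\sg \in \Sym_\alpha$, put
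\begin{align*}
\Des(\sg) &= \{i : \sg_i > \sg_{i+1}\}, & \inv^{\Box,j}(\sg) &= |\{i < j : \sg_i > \sg_j\}|, \\
\maj(\sg) &= \sum_{i \in \Des(\sg)} i, & \inv(\sg) &= \sum_{j=1}^{N} \inv^{\Box,j}(\sg),
\end{align*}
and $\des(\sg) = |\Des(\sg)|$. MacMahon's theorem \cite{macmahon} is the case $z=0$ of the identity
\begin{align}
\label{haglund}
\sum_{\sg \in \Sym_\alpha} q^{\maj(\sg)} \prod_{i=1}^{\des(\sg)} \left(1 + \frac{z}{q^{i}}\right)
= \sum_{\sg \in \Sym_\alpha} q^{\inv(\sg)} \prod_{j \in \Des(\sg)} \left(1 + \frac{z}{q^{1 + \inv^{\Box,j}(\sg)}}\right),
\end{align}
which goes back to a conjecture of Haglund. Remmel and Wilson \cite{rw} established \eqref{haglund} for $\alpha = 1^n$. Wilson \cite{wilson} obtained the general case by showing that three statistics on ordered multiset partitions are equidistributed. That result is Theorem~\ref{thm:main} below, and our purpose is to simplify its proof.

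\subsection{Earlier proofs}
The argument in \cite{wilson} follows Carlitz \cite{carlitz} in tracking each statistic while the copies of the largest letter are inserted. Most of the difficulty lies with the major index. After each copy is inserted, the block boundaries are shifted along the descents of the word and the positions are relabeled. A second algorithm inverts this process, and the analysis rests on an insertion lemma for words from \cite{foata-han, moon}. One can also pass from $\inv$ to $\maj$ through a fourth statistic, $\minimaj$, by combining the recursions of Rhoades \cite{rhoades} with the bijection of Benkart et al.\ \cite{crystal}. We use none of these results.

\subsection{The method of empty boxes}
Take a row of $m$ boxes and, for each $a$, put the letter $a$ into $\alpha_a$ different boxes. Discarding the empty boxes leaves an ordered multiset partition. If $\osp{\alpha}{k}$ is the set of such partitions with $k$ blocks, it follows that
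\begin{align}
\label{q=1}
\sum_{k=1}^{m} \binom{m}{k} |\osp{\alpha}{k}| = \prod_{a=1}^{n} \binom{m}{\alpha_a} .
\end{align}
These equations determine the numbers $|\osp{\alpha}{k}|$. We will check that the three statistics satisfy one and the same $q$-analog of \eqref{q=1}. Each check is a bijection. Solving the equations involves subtraction, however, so unlike Wilson we do not exhibit a bijection from $\osp{\alpha}{k}$ to itself.

The ingredients have precedents. Enlarging a structure until its count factors is a standard device in rook theory \cite{gjw, gr}. On nonempty boxes, our labelings for $\inv$ and $\dinv$ are the block labelings of \cite{wilson}. Similar codes appear in \cite{rhoades-wilson} and, with empty blocks allowed, in \cite{griffin, ryz}. Our map for $\maj$ combines the usual proof of the $q$-Vandermonde identity with the shift by descent counts from MacMahon's work and Stanley's theory of $P$-partitions \cite{macmahon, stanley}. When $\alpha = 1^n$, the $q$-analog of \eqref{q=1} is Carlitz's expansion of $(1 + q + \cdots + q^{m-1})^n$ by $q$-Stirling numbers \cite{carlitz48}, and the statement for $\maj$ amounts to a known relation between $q$-Stirling and $q$-Eulerian numbers; see \cite{gr, stein}. A related triangular system is used on the symmetric function side of the Delta Conjecture in \cite{ghry}. What we add is the observation that one such system can be verified directly for every statistic and every multiset.

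\section{Ordered Multiset Partitions}
\label{sec:omp}

\subsection{Definitions}
An \emph{ordered multiset partition} $\pi = \pi_1 | \cdots | \pi_k \in \osp{\alpha}{k}$ is a sequence of $k$ nonempty subsets of $[1,n]$, called \emph{blocks}, such that each letter $a$ lies in exactly $\alpha_a$ of them. Reading the blocks from left to right, each in decreasing order, gives the \emph{word} $\sg = \sg(\pi) \in \Sym_\alpha$. Let $S$ be the set of positions $i$ for which $\sg_i$ and $\sg_{i+1}$ come from the same block. Then $\pi \mapsto (\sg, S)$ identifies $\osp{\alpha}{k}$ with
\begin{align*}
\{(\sg, S) : \sg \in \Sym_\alpha, \ S \subseteq \Des(\sg), \ |S| = N - k\} .
\end{align*}
Our running example is $\pi = 34|12|23$, for which $\sg = 432132$ and $S = \{1,3,5\}$.

\subsection{Statistics}
We recall the statistics of \cite{wilson}. An \emph{inversion} of $\pi$ consists of indices $i<j$ and a letter $a \in \pi_i$ with $a > \min \pi_j$. The number of inversions is $\inv(\pi)$.

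The $h$th smallest entry of $\pi_i$, if it exists, is denoted $\pi_i^h$ and is said to have \emph{height} $h \geq 1$. For $i<j$, a pair of entries $\pi_i^h > \pi_j^h$ is a \emph{primary diagonal inversion}, and a pair of entries $\pi_i^h < \pi_j^{h+1}$ is a \emph{secondary diagonal inversion}. The total number of pairs of the two kinds is $\dinv(\pi)$.

For the \emph{major index}, each $i \in \Des(\sg)$ contributes the number of blocks that end at or before position $i$ of $\sg$. The blocks end at the positions outside $S$, so exchanging the order of summation gives
\begin{align}
\label{maj-def}
\maj(\pi) = \sum_{i \in \Des(\sg)} \big| [1,i] \setminus S \big| = \sum_{i=1}^{N} d_i - \sum_{s \in S} d_s ,
\end{align}
where $d_i = d_i(\sg) = |\Des(\sg) \cap [i,N]|$. The running example has $\inv(\pi) = 4$, $\dinv(\pi) = 5$, and $\maj(\pi) = 4$.

The \emph{distribution} of a statistic is
\begin{align*}
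\D{\stat}{k} = \sum_{\pi \in \osp{\alpha}{k}} q^{\stat(\pi)} .
\end{align*}
The coefficients of $z^{N-k}$ on the two sides of \eqref{haglund} are $\D{\maj}{k}$ and $\D{\inv}{k}$. On the left, this holds because $d_s$ runs through $[1,\des(\sg)]$ as $s$ runs through $\Des(\sg)$. On the right, we pass from $\inv(\sg)$ to $\inv(\pi)$ by discarding, for each $j \in S$, the inversions that end at $j$ and the one from $j$ to the end of its block.

\section{Proof of Equidistribution}
\label{sec:proof}

\begin{thm}[Wilson \cite{wilson}]
\label{thm:main}
For every composition $\alpha$ and every $k \geq 1$,
\begin{align*}
\D{\inv}{k} = \D{\maj}{k} = \D{\dinv}{k} .
\end{align*}
\end{thm}

Write $\tot(P)$ for the sum of the elements of a set $P$, and let
\begin{align*}
E_{m,k} = \sum_{P \subseteq [0,m-1], \ |P| = k} q^{\tot(P)} .
\end{align*}
We will show that each of the three statistics satisfies
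\begin{align}
\label{system}
\sum_{k=1}^{m} E_{m,k} \, \D{\stat}{k} = \prod_{a=1}^{n} E_{m,\alpha_a} \qquad \text{for all } m \geq 1 .
\end{align}
Since $E_{m,m} = q^{\binom{m}{2}} \neq 0$, the $m$th equation determines $\D{\stat}{m}$ from the $\D{\stat}{k}$ with $k<m$. So the system has only one solution, and Theorem~\ref{thm:main} follows from \eqref{system}.

Fix $m$. A \emph{placed partition} is a pair $(\pi, P)$ with $P \subseteq [0,m-1]$ and $\pi \in \osp{\alpha}{|P|}$. A \emph{code} is a tuple $(L_1, \ldots, L_n)$ of subsets of $[0,m-1]$ with $|L_a| = \alpha_a$. To prove \eqref{system}, it is enough to give a bijection $\phi^{\stat}$ from placed partitions to codes under which
\begin{align}
\label{weight}
\stat(\pi) + \tot(P) = \tot(L_1) + \cdots + \tot(L_n) .
\end{align}
All three bijections pass through \emph{fillings}. A filling is a sequence $(A_0, \ldots, A_{m-1})$ of possibly empty subsets of $[1,n]$ such that each letter $a$ lies in exactly $\alpha_a$ of them. We call $A_i$ \emph{box} $i$.

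\subsection{A code for $\inv$}
\label{ssec:inv}
Given $(\pi, P)$, put the blocks of $\pi$, in order, into the boxes indexed by $P$. This is a bijection from placed partitions to fillings. Now imagine building the filling by distributing all the $1$'s, then all the $2$'s, and so on. Just before the letter $a$ is distributed, box $i$ holds
\begin{align*}
h_i = |A_i \cap [1,a-1]|
\end{align*}
letters. At this moment, label the boxes $0, 1, \ldots, m-1$ in the following order:
\begin{center}
\emph{the occupied boxes from right to left, then the empty boxes from left to right.}
\end{center}
Each copy of $a$ takes the label of the box it enters. Let $L_a$ be the set of these labels, and define $\phi^{\inv}(\pi, P) = (L_1, \ldots, L_n)$.

For example, let $m=4$, $\pi = 34|12|23$, and $P = \{0,1,3\}$. The filling is $(34, 12, \emptyset, 23)$ and the code is $(\{1\}, \{0,3\}, \{0,2\}, \{2\})$, whose total is $8 = 4+4$.

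\begin{lemma}[Code for $\inv$]
\label{lemma:inv}
The map $\phi^{\inv}$ is a bijection satisfying \eqref{weight}.
\end{lemma}

\begin{proof}
The labeling used for $a$ depends only on the locations of the smaller letters. Hence any code tells us, for $a = 1, \ldots, n$ in turn, exactly which $\alpha_a$ boxes receive $a$, and $\phi^{\inv}$ is a bijection.

An occupied box is preceded in our order by the occupied boxes to its right. An empty box is preceded by these and also by every box to its left. So a copy of $a$ in box $i$ has label
\begin{align*}
|\{j > i : h_j > 0\}| + i \, \chi(h_i = 0) .
\end{align*}
The first term counts the later blocks whose minimum is less than $a$. The second term is $i$ if $a = \min A_i$ and $0$ otherwise. Summed over all entries, the two terms give $\inv(\pi)$ and $\tot(P)$.
\end{proof}

\subsection{A code for $\maj$}
\label{ssec:maj}
Write a placed partition as a triple $(\sg, S, P)$, so that $|S| + |P| = N$. We merge $S$ and $P$ into one set,
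\begin{align*}
C = \{-d_s : s \in S\} \cup P = \{c_1 < c_2 < \cdots < c_N\},
\end{align*}
and put the letter $\sg_i$ into box
\begin{align*}
f_i = c_i + d_i .
\end{align*}
Let $L_a = \{f_i : \sg_i = a\}$ be the set of boxes that receive $a$, and define $\phi^{\maj}(\pi, P) = (L_1, \ldots, L_n)$.

In our example, $\sg = 432132$ has $(d_1, \ldots, d_6) = (4,3,2,1,1,0)$. Therefore $C = \{-4,-2,-1,0,1,3\}$ and $f = (0,1,1,1,2,3)$. The filling is $(4, 123, 3, 2)$ and the code is $(\{1\}, \{1,3\}, \{1,2\}, \{0\})$, whose total is $8 = 4+4$.

\begin{lemma}[Code for $\maj$]
\label{lemma:maj}
The map $\phi^{\maj}$ is a bijection satisfying \eqref{weight}.
\end{lemma}

\begin{proof}
Fix $\sg$. The map $s \mapsto -d_s$ is a bijection from $\Des(\sg)$ to $[-d_1, -1]$. Hence choosing $(S,P)$ is the same as choosing integers
\begin{align*}
-d_1 \leq c_1 < c_2 < \cdots < c_N \leq m-1 .
\end{align*}
Because $d_N = 0$ and $d_i - d_{i+1} = \chi(\sg_i > \sg_{i+1})$, these inequalities are equivalent to
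\begin{align}
\label{compatible}
0 \leq f_1 \leq \cdots \leq f_N \leq m-1, \qquad \text{with } f_i = f_{i+1} \text{ only if } \sg_i > \sg_{i+1} .
\end{align}
Now let $\sg$ vary. A pair $(\sg, f)$ satisfying \eqref{compatible} is precisely a filling read from left to right, each box in decreasing order, with $f_i$ recording the box of the $i$th letter read. A filling, in turn, is specified by freely choosing the set $L_a$ of $\alpha_a$ boxes that contain each letter $a$. So $\phi^{\maj}$ is a bijection onto the codes. Finally, \eqref{maj-def} gives
\[
\sum_{a=1}^{n} \tot(L_a) = \sum_{i=1}^{N} (c_i + d_i) = \tot(P) - \sum_{s \in S} d_s + \sum_{i=1}^{N} d_i = \tot(P) + \maj(\pi) . \qedhere
\]
\end{proof}

\subsection{A code for $\dinv$}
\label{ssec:dinv}
We define $\phi^{\dinv}$ exactly as we defined $\phi^{\inv}$, except that the boxes are labeled in a different order:
\begin{center}
\emph{by decreasing $h_i$, with ties broken from left to right.}
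\end{center}
In our example the code is now $(\{1\}, \{0,3\}, \{1,2\}, \{2\})$, whose total is $9 = 5+4$.

\begin{lemma}[Code for $\dinv$]
\label{lemma:dinv}
The map $\phi^{\dinv}$ is a bijection satisfying \eqref{weight}.
\end{lemma}

\begin{proof}
The labeling used for $a$ again depends only on the smaller letters, so the map is a bijection. A copy of $a$ in box $i$ has height $h_i + 1$ and label
\begin{align*}
|\{j > i : h_j \geq h_i + 1\}| + |\{j < i : h_j \geq h_i\}| .
\end{align*}
For $h \geq 1$, we have $h_j \geq h$ exactly when box $j$ has an entry of height $h$ that is less than $a$. Thus the first term counts the primary diagonal inversions whose larger entry is this copy of $a$. If $h_i \geq 1$, the second term likewise counts the secondary ones. If $h_i = 0$, that is, if $a = \min A_i$, there are no such secondary diagonal inversions and the second term equals $i$. Summing over all entries gives $\dinv(\pi) + \tot(P)$.
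\end{proof}

The three lemmas establish \eqref{system}, and the proof of Theorem~\ref{thm:main} is complete.

\section{Further Consequences}
\label{sec:further}

Nothing in this section is needed for Theorem~\ref{thm:main}.

\subsection{The common distribution}
Recall that $E_{m,k} = q^{\binom{k}{2}} \qbinom{m}{k}$, where the bracket is the Gaussian binomial coefficient. The classical $q$-binomial inversion formula says that if $v_m = \sum_{k} \qbinom{m}{k} u_k$ for all $m \geq 0$, then $u_k = \sum_{m} (-1)^{k-m} q^{\binom{k-m}{2}} \qbinom{k}{m} v_m$. Applying it to \eqref{system}, with $u_0 = v_0 = 0$, we find that the distribution in Theorem~\ref{thm:main} is
\begin{align*}
q^{-\binom{k}{2}} \sum_{m=1}^{k} (-1)^{k-m} q^{\binom{k-m}{2}} \qbinom{k}{m} \prod_{a=1}^{n} q^{\binom{\alpha_a}{2}} \qbinom{m}{\alpha_a} .
\end{align*}

A letter $a$ is a \emph{right-to-left minimum} of a word if no smaller letter follows the last copy of $a$. The largest such letter is the last letter of the word. Wilson observed that his bijection preserves right-to-left minima, and he used the preservation of the last letter in his application to Macdonald polynomials. The codes give the corresponding refinement of Theorem~\ref{thm:main}.

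\begin{cor}
For any $R \subseteq [1,n]$, the statistics $\inv$, $\maj$, and $\dinv$ are equidistributed on the $\pi \in \osp{\alpha}{k}$ for which $R$ is the set of right-to-left minima of $\sg(\pi)$.
\end{cor}

\begin{proof}
In each of the three constructions, $\sg(\pi)$ is obtained by reading the filling from left to right, each box in decreasing order. Let $r_a$ be the index of the rightmost box containing a letter at most $a$, and let $r_0 = -1$. Then $a$ is a right-to-left minimum if and only if $r_a > r_{a-1}$.

We claim that $r_a = \max(\{r_{a-1}\} \cup L_a)$. For $\maj$ this is immediate. For $\inv$ and $\dinv$, when $a$ is distributed each box $i > r_{a-1}$ has label $i$, so the other boxes have labels at most $r_{a-1}$, and the claim follows. Thus the right-to-left minima are read from the code by the same rule in all three cases. Restricting the bijections to a given $R$, we obtain \eqref{system} for the restricted distributions, with a new right-hand side that is still independent of the statistic.
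\end{proof}

\subsection{The minimum major index}
Given $\pi \in \osp{\alpha}{k}$, write $\pi_k$ in increasing order. For $i = k-1, \ldots, 1$, let $\beta$ be the first letter written for $\pi_{i+1}$, and write the letters of $\pi_i$ in the order $\beta+1, \ldots, n, 1, \ldots, \beta$. Concatenating $\pi_1, \ldots, \pi_k$ gives a word $\tau$, and $\minimaj(\pi) = \maj(\tau)$. The next result was conjectured in \cite{wilson} and proved in \cite{rhoades}. As in \cite{rhoades} we treat the alphabet cyclically, and as in \cite{crystal} we single out the first letter of each block.

\begin{prop}[Rhoades]
The statistic $\minimaj$ also has the distribution in Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
We verify \eqref{system}. Let $F_k(x)$ be the sum of $q^{\minimaj(\pi)} x^{\pi}$ over all sequences $\pi$ of $k$ nonempty subsets of $[1,n]$, where $x^\pi = \prod_i \prod_{a \in \pi_i} x_a$ and $F_0 = 1$. For an integer $t = a - nd$ with $a \in [1,n]$ and $d \geq 0$, put
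\begin{align*}
y_t = q^d x_a, \qquad Y(t) = \prod_{t < u \leq n} (1 + y_u) .
\end{align*}

Set $b_{k+1} = n$. For $i = k, \ldots, 1$, replace the letters of $\pi_i$ by their representatives modulo $n$ in $[b_{i+1} - n + 1, b_{i+1}]$, and let $b_i$ be the least of these. Listing the new blocks from left to right, each in increasing order, gives a sequence $t_1, t_2, \ldots$ that reduces to $\tau$ modulo $n$. Its consecutive differences lie in $[0,n-1]$ and its last term lies in $[1,n]$. Working from right to left, this forces $t_j = \tau_j - n \, d_j(\tau)$, and so $q^{\minimaj(\pi)} x^\pi = \prod_j y_{t_j}$. Once the $b_i$ are fixed, the rest of block $i$ is an arbitrary subset of $[b_i + 1, b_{i+1}]$. Therefore, for $k \geq 0$,
\begin{align*}
F_k(x) = \sum_{b} y_{b_1} \cdots y_{b_k} Y(b_1),
\end{align*}
where the sum is over all choices of $b_i \in [b_{i+1} - n + 1, b_{i+1}]$ for $1 \leq i \leq k$.

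In $F_{k+1}$ there is one more index, $t \in [b_1 - n + 1, b_1]$. Since $y_t Y(t) = Y(t-1) - Y(t)$, the sum over $t$ telescopes to $Y(b_1 - n) - Y(b_1)$. Moreover, the substitution $x \mapsto qx$ sends $y_t$ to $q y_t = y_{t-n}$, and hence $Y(t)$ to $Y(t-n)/Y(0)$. It follows that
\begin{align*}
F_k(x) + F_{k+1}(x) = \sum_{b} y_{b_1} \cdots y_{b_k} Y(b_1 - n) = q^{-k} \, Y(0) F_k(qx) .
\end{align*}
Let $G_m(x) = \sum_{k \geq 0} E_{m,k} F_k(x)$, so $G_0 = 1$. Sorting subsets by whether they contain $0$ gives $E_{m+1,k} = q^k E_{m,k} + q^{k-1} E_{m,k-1}$, whence
\begin{align*}
G_{m+1}(x) = \sum_{k \geq 0} E_{m,k} \, q^k \big( F_k(x) + F_{k+1}(x) \big) = G_m(qx) \prod_{a=1}^{n} (1 + x_a) .
\end{align*}
Thus $G_m(x) = \prod_{a=1}^{n} \prod_{j=0}^{m-1} (1 + q^j x_a)$. Taking the coefficient of $x_1^{\alpha_1} \cdots x_n^{\alpha_n}$ gives \eqref{system}.
\end{proof}

\end{document}
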